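\documentclass[preprint,prd,aps,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\Large\bf Black holes as limits of Einstein-Dirac-phantom wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Dirac stars with a phantom field have an exact black hole limit. For every throat parameter $r_0>0$, every frequency $0<\omega<\mu$ and every sufficiently large node number $n$, we construct a smooth, asymptotically flat, traversable wormhole. As $n\to\infty$, its metric converges uniformly to the Einstein-Rosen bridge of mass $r_0$. The phantom charge tends to zero and the Noether charge tends to $r_0/\omega$. Up to powers of $n$, the minimum of $-g_{tt}$ is $e^{-\pi n/(8\omega r_0)}$ and the Kretschmann scalar at that point is $e^{\pi n/(4\omega r_0)}$. More generally, any two Schwarzschild exteriors occur as the two sides of such a limit, with the ratio of the clock rates at the two ends given by a universal function of the mass ratio. For necks of bounded radius with a single minimum of the lapse, this relation and the divergence of the node number are also shown to be necessary.
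\end{abstract}

\maketitle

\section{INTRODUCTION}\label{sec1}

The Einstein-Rosen bridge joins two Schwarzschild exteriors at their horizon \cite{ER}, and no signal can cross it \cite{FW}. Ellis and Bronnikov obtained a traversable bridge by adding a phantom scalar field \cite{Ellis,Bronnikov}, which supplies the necessary violation of the null energy condition \cite{MT}. Damour and Solodukhin later observed that a wormhole with a very small lapse at the throat is hard to distinguish from a black hole \cite{DS}. Their metric is prescribed by hand, and a matter source can be reconstructed from it afterwards \cite{Alencar}. Limits of this kind are known to be singular at the would-be horizon when the black hole is not extremal \cite{LZ,SZ}. These results leave open whether the solutions of a given field theory actually approach such a limit.

Dirac stars were introduced by Finster, Smoller and Yau \cite{FSY}, and their existence in the weak-field regime was proved in \cite{Stuart,RN}. With an electromagnetic field included, static spherically symmetric spinor hair on a black hole was excluded in \cite{FSY2}. There is also recent analytic and numerical evidence that positive-frequency Dirac fields alone cannot support a wormhole \cite{Weinbaum}.

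Stars with a phantom wormhole at their core have been studied numerically for scalar \cite{DFHKK}, Dirac \cite{Hao,DFS} and Proca \cite{Su} fields. Hao et al.\ \cite{Hao} found asymmetric Dirac solutions with one or two nodes. For throat parameter $\mu r_0\lesssim0.03$ they saw $-g_{tt}$ fall to about $10^{-4}$, and they interpreted this as an ``extremely approximate black hole''. Dzhunushaliev, Folomeev and Sakhiyev \cite{DFS} recomputed the model and obtained qualitatively different branches, with several kinds of possible horizon at their endpoints. For rotating Ellis wormholes, an extremal Kerr limit has been found numerically \cite{KK}. Existence has been proved for phantom wormholes with a Yang-Mills field \cite{Sobak}. For the Dirac model, we know of no existence proof and no derivation of a black hole limit.

In this work we give both. The limit is reached by increasing the number of nodes, and it requires neither a small throat nor a special frequency. We determine the limiting metric and the asymptotics of the charges, the redshift and the curvature. We also extend the construction to arbitrary pairs of masses and prove a converse. The mechanism is that a strongly blueshifted standing wave acts like two opposite streams of null dust, a source familiar from \cite{Gergely,Hayward}. Its radial null energy is cancelled by the phantom field, while its attraction turns the lapse around before a horizon forms.

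Section~\ref{sec2} presents the field equations. Section~\ref{sec3} states the boundary conditions and constructs the asymptotic regions. The theorems are stated and proved in Sec.~\ref{sec4}, and Sec.~\ref{sec5} discusses their scope.

\section{THE MODEL}\label{sec2}

\subsection{Action}

In Planck units, and up to constant rescalings of the matter fields, the action of \cite{Hao} is
\begin{equation}
S=\int\sqrt{-g}\,d^4x\left(\frac{\mathcal R+2\nabla_a\phi\nabla^a\phi}{16\pi}+\mathcal L_1+\mathcal L_2\right).
\end{equation}
Here $\mathcal R$ is the Ricci scalar, $\phi$ is the phantom field, and $\mathcal L_{1,2}$ are the Lagrangians of two free classical Dirac fields of mass $\mu>0$.

\subsection{Ansatze}

We use two forms of the static spherically symmetric metric,
\begin{equation}\label{metric}
ds^2=-e^Adt^2+Be^{-A}\left(dr^2+h\,d\Omega^2\right)=N^2\left(-dt^2+dx^2\right)+R^2d\Omega^2 ,
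\end{equation}
where $h=r^2+r_0^2$. The first is that of \cite{Hao,DFS} and defines the throat parameter $r_0$. In the second, $N$ is the lapse, $R$ is the areal radius and $x$ is the tortoise coordinate.

The spinors form the singlet of \cite{FSY,Hao}, with time dependence $e^{-i\omega t}$, $\omega>0$, and real radial functions $F$ and $G$. We write $(u,v)$ for a constant multiple of $R\sqrt N\,(G,F)$. The phantom equation integrates to $\phi_x=q/R^2$, where the subscript denotes a derivative and $q^2$ is proportional to the scalar charge $\mathcal D$ of \cite{Hao}. Define
\begin{equation}
\begin{gathered}
y=R^2,\qquad c=RR_x,\qquad K=R^2N_x/N,\qquad w=u^2+v^2,\\
P=\omega w-\mu N(u^2-v^2)-2kNuv/R .
\end{gathered}
\end{equation}
The model has $k=1$; the value $k=-1$ will be used for its mirror image. The energy density and the two pressures are given by
\[
4\pi N^2y\,(\rho,\,p_r,\,p_t)=\left(\omega w-\frac{q^2}{2y},\ \ P-\frac{q^2}{2y},\ \ \frac{kNuv}{R}+\frac{q^2}{2y}\right).
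\]
The Dirac and Einstein equations are
\begin{align}
u_x&=\frac{kN}{R}u-(\omega+\mu N)v, & v_x&=-\frac{kN}{R}v+(\omega-\mu N)u,\label{dirac}\\
N_x&=NK/y, & y_x&=2c,\label{geom}\\
K_x&=2\omega w-\mu N(u^2-v^2), & c_x&=N^2+P-\omega w,\label{einstein}
\end{align}
together with the constraint
\begin{equation}\label{constraint}
q^2=yN^2-c(c+2K)+2yP .
\end{equation}
The right side of (\ref{constraint}) is a first integral of (\ref{dirac})--(\ref{einstein}). This system is Eqs.~(10)--(14) and (17) of \cite{DFS} without self-interaction, rewritten in the coordinate $x$. In their units, $(u,v)=R\sqrt N(\bar u,\bar v)$ and $q^2=\bar D/2$.

Introduce the Pr\"ufer angle $\chi$ by $(u,v)=\sqrt w\,(\cos\chi,\sin\chi)$. Then
\begin{equation}\label{phase}
\chi_x=\frac Pw=\omega-N\Big(\mu\cos2\chi+\frac kR\sin2\chi\Big),\qquad
(\ln w)_x=2N\Big(\frac kR\cos2\chi-\mu\sin2\chi\Big).
\end{equation}
Wherever $R$ is bounded below, we therefore have
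\begin{equation}\label{basic}
\chi_x=\omega+O(N),\quad (\ln w)_x=O(N),\quad K_x=2\omega w+O(Nw),\quad c_x=N^2+O(Nw).
\end{equation}
We write $a\asymp b$ when $a/b$ lies between two positive constants. These constants, the constants $C$, and those in $O(\cdot)$ are uniform on the compact parameter sets under consideration.

\subsection{Mass and Charge}

The function $K$ is the Komar mass of a sphere, and the Noether charge is
\begin{equation}
Q=\int w\,dx .
\end{equation}
A Schwarzschild exterior of mass $M$, with lapse $\Lambda$ at infinity, is the solution with $w=q=0$ and
\begin{equation}\label{schw}
N=\Lambda\sqrt{1-2M/R},\qquad K=\Lambda M,\qquad c=\Lambda(R-2M).
\end{equation}

\section{BOUNDARY CONDITIONS}\label{sec3}

By a \emph{wormhole} we mean a solution with $k=1$ on the whole line, with $N,R,w,q^2>0$ and $Q<\infty$, such that
\begin{equation}\label{bc}
R\to\infty,\qquad N\to\Lambda_\pm>0,\qquad R_x\to\pm\Lambda_\pm,\qquad K\to\pm\Lambda_\pm M_\pm\qquad(x\to\pm\infty).
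\end{equation}
We fix the unit of time by $\Lambda_+=1$, so that $\Lambda_-$ is the ratio of the clock rates at the two ends. The conditions $A\to0$, $B\to1$ used in \cite{Hao,DFS} correspond to $\Lambda_-=1$. Since $N$, $1/N$ and $1/R$ are bounded, a wormhole has no horizon and is geodesically complete. Radial light rays pass from one end to the other.

The equations are invariant under
\begin{equation}\label{mirror}
(x,u,v,c,K,k)\longmapsto(-x,u,-v,-c,-K,-k).
\end{equation}
It is therefore enough to construct right-hand ends, for both signs of $k$.

\begin{lemma}\label{ends}
Let $(M,\Lambda)$ range over a compact set on which $M>0$ and $\mu\Lambda>\omega$. There are $R_1>2\max M$ and $\alpha_0>0$ with the following property. For $0\le\alpha,q^2\le\alpha_0$ there is an asymptotically flat solution on $R\ge R_1$ with ADM mass $M$, $N\to\Lambda$, $K\to\Lambda M$ and $K>0$. Its spinor is $(u,v)=\sqrt\alpha\,(U,V)$, where $U$ and $V$ are positive and decay exponentially. The metric and $(U,V)$ depend continuously on all parameters and are Lipschitz in $(\alpha,q^2)$. At $\alpha=q=0$ the metric is (\ref{schw}).
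\end{lemma}

\begin{proof}
Use $R$ as the variable and put $R_x=N\sqrt f$, $f=1-2m/R$. The $tt$ and radial Einstein equations are
\begin{equation}\label{mN}
\frac{dm}{dR}=\frac{\omega w-q^2/(2R^2)}{N^2},\qquad
\frac{dN}{dR}=\frac{mN^2+RP-q^2/(2R)}{NR^2f}.
\end{equation}
Since $R_x\neq0$, the angular equation follows from these and the matter equations by the Bianchi identity. Write
\[
U=\sqrt{\mu+\omega/\Lambda}\,(z_1+z_2),\qquad V=\sqrt{\mu-\omega/\Lambda}\,(z_1-z_2),\qquad \lambda=\sqrt{\mu^2-\omega^2/\Lambda^2}.
\]
Then (\ref{dirac}) becomes $dz/dR=\mathrm{diag}(-\lambda,\lambda)z+Ez$, where
\[
E=O(R^{-1}+|N-\Lambda|),\qquad \partial_mE=O(R^{-1}),\qquad \partial_NE=O(1).
\]
We integrate (\ref{mN}) from infinity with limits $M$ and $\Lambda$, and impose the Lyapunov-Perron equations
\[
z_1(R)=e^{-\lambda(R-R_1)}+\int_{R_1}^Re^{-\lambda(R-\xi)}(Ez)_1\,d\xi,\qquad
z_2(R)=-\int_R^\infty e^{\lambda(R-\xi)}(Ez)_2\,d\xi .
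\]
This is a fixed point problem for $(m-M,N-\Lambda,z)$. Choose $0<\lambda_0<\min\lambda$ and use the norm
\[
\max\Big\{\sup|m-M|,\ \ R_1^{1/2}\sup|N-\Lambda|,\ \ \sup e^{\lambda_0(R-R_1)}|z|\Big\}.
\]

On the ball of radius $2$ we have $E=O(R_1^{-1/2})$. The two integral kernels are bounded in the weighted norm by $(\lambda\mp\lambda_0)^{-1}$. The term $mN/(R^2f)$ and its derivatives in $m$ and $N$ have integrals $O(R_1^{-1})$. All other terms in (\ref{mN}) are integrable and carry a factor $\alpha$ or $q^2$. The Lipschitz constant of the map is thus at most $CR_1^{-1/2}+C(R_1)\alpha_0$.

Choose $R_1$ large and then $\alpha_0$ small, so that this constant is at most $1/2$ and the image of the origin has norm at most $1$. The map is then a contraction of the ball. It is continuous in the parameters and Lipschitz in $(\alpha,q^2)$, and so is its fixed point. Equations~(\ref{mN}) give $m=M+O(1/R)$ and $N=\Lambda+O(1/R)$, and they show that $K=R^2\sqrt f\,dN/dR$ is positive and tends to $\Lambda M$.

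We may also assume $\mu N>\omega$ on $R\ge R_1$. By (\ref{dirac}),
\begin{equation}\label{uv}
(UV)_x=(\omega-\mu N)U^2-(\omega+\mu N)V^2 .
\end{equation}
Hence $UV$ decreases to zero and is positive. Since $z_1(R_1)=1$, both factors are positive.
\end{proof}

\section{ANALYTICAL RESULTS}\label{sec4}

We first continue one end inward to the minimum of the lapse, and then derive the conditions for joining two such halves. The theorems follow in three cases. Throughout, we use
\begin{equation}
I(a,b)=\int_0^1\frac{\tau\,d\tau}{(1-\tau)a+\tau b}\qquad(a,b>0).
\end{equation}

\medskip
\textbf{The neck.}

\begin{lemma}\label{neck}
Let $(M,\Lambda,R_1)$ range over a compact set on which $M,\Lambda>0$ and $R_1>2M$. Let $k=\pm1$, $\ell=|\ln\varepsilon|$ and $\delta=\varepsilon\ell$. Suppose that at $x=0$ a solution satisfies
\begin{equation}\label{data}
R=R_1,\quad K=\Lambda M+O(\varepsilon),\quad c=\Lambda(R_1-2M)+O(\varepsilon),\quad w\asymp\varepsilon,\quad q^2\asymp\varepsilon .
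\end{equation}
For small $\varepsilon$, it extends backward to a first zero $x_*<0$ of $K$, and this zero is simple. With a star denoting values at $x_*$, we have $N_*\le\varepsilon^3$, $w_*\asymp\varepsilon$, and
\begin{align}
y_*&=\frac{q^2}{2\omega w_*}+O(\delta), &
c_*&=\frac{\omega w_*(4M^2-y_*)}{\Lambda M}+O(\varepsilon\delta),\label{n1}\\
\ln N_*&=-\frac{(\Lambda M)^2}{2\omega w_*}I(y_*,4M^2)+O(\ell), &
\chi(0)-\chi_*&=\frac{\Lambda M}{2w_*}+O(\ell),\label{n2}\\
|x_*|&=\frac{\Lambda M}{2\omega w_*}+O(\ell), &
\int_{x_*}^0w\,dx&=\frac{\Lambda M}{2\omega}+O(\delta).\label{n3}
\end{align}
Put $\sigma=\int_{x_*}^xN\,dx/R$. On $[x_*,0]$, for some $\kappa>0$,
\begin{gather}
N=\Lambda\tanh\frac\sigma2+O(\delta),\qquad R=M(1+\cosh\sigma)+O\big(\delta+|y_*-4M^2|\big),\label{n4}\\
|\ln(w/w_*)|\le C\left(e^{\kappa x}+\varepsilon^2\right).\label{n5}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: down to $N=\varepsilon^3$.} The constraint gives $N(0)^2=\Lambda^2(1-2M/R_1)+O(\varepsilon)$. Follow the solution backward as long as
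\[
K>\Lambda M/2,\qquad M<R<2R_1,\qquad N>\varepsilon^3 .
\]
On this interval $(\ln N)_x=K/y\ge\kappa$ for a fixed $\kappa>0$. Hence the interval has length $O(\ell)$, $N\le N(0)e^{\kappa x}$, and $\int N\,dx=O(1)$. By (\ref{basic}), $w\asymp\varepsilon$ and $K_x=O(\varepsilon)$.

The quantity $Z=(c+2K)/R$ equals $\Lambda$ on (\ref{schw}). Using (\ref{einstein}) and (\ref{constraint}), we find
\[
Z_x=\frac{2K_x-P-\omega w}{R}+\frac{q^2}{R^3}=O(\varepsilon).
\]
Thus $K=\Lambda M+O(\delta)$ and $Z=\Lambda+O(\delta)$. The constraint now reads $c=RN^2/Z+O(\varepsilon)$. Comparing this with $c=RZ-2K$ gives
\begin{equation}\label{pin}
R\left(1-N^2/\Lambda^2\right)=2M+O(\delta).
\end{equation}
As $N\le N(0)$, it follows that $2M-O(\delta)\le R\le R_1+O(\delta)$. The assumed bounds on $K$ and $R$ are therefore never reached, and all variables stay bounded. So the solution arrives at a point $x_1=O(\ell)$ where $N=\varepsilon^3$.

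Let a subscript $1$ on $w$, $y$ and $c$ denote values at $x_1$, and put $y_\circ=q^2/(2\omega w_1)\asymp1$. We have $y_1=4M^2+O(\delta)$ and $c_1=O(\varepsilon)$. The constraint then yields
\begin{equation}\label{c1}
c_1=\frac{\omega w_1(4M^2-y_\circ)}{\Lambda M}+O(\varepsilon\delta).
\end{equation}

\emph{Step 2: down to $K=0$.} Continue backward as long as
\[
K>0,\qquad \tfrac12w_1<w<2w_1,\qquad \tfrac12\min(y_\circ,4M^2)<y<2\max(y_\circ,4M^2).
\]
Here $N\le\varepsilon^3$, so $K_x\asymp\varepsilon$. The interval therefore has length $O(1/\varepsilon)$, and $\int N\,dx=O(\varepsilon^2)$ on it. By (\ref{basic}),
\[
w=w_1\big(1+O(\varepsilon^2)\big),\qquad K_x=2\omega w_1\big(1+O(\varepsilon^2)\big),\qquad c=c_1+O(\varepsilon^3).
\]
With (\ref{c1}) this gives $dy/dK=2c/K_x=(4M^2-y_\circ)/(\Lambda M)+O(\delta)$, and hence
\begin{equation}\label{affine}
y=y_\circ+(4M^2-y_\circ)\frac{K}{\Lambda M}+O(\delta).
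\end{equation}
The assumed bounds on $w$ and $y$ are never reached, so $K$ attains a simple zero $x_*$.

\emph{Step 3: the estimates.} Equations~(\ref{c1}) and (\ref{affine}) give (\ref{n1}). On $[x_*,x_1]$ we substitute $dx=dK/K_x$ in $\int dx$, $\int w\,dx$ and $\int K\,dx/y$, and use (\ref{affine}). The interval $[x_1,0]$ contributes $O(\ell)$, $O(\delta)$ and $O(\ell)$ to these integrals. This proves (\ref{n3}) and the formula for $\ln N_*$. The phase formula follows from $\chi(0)-\chi_*=\omega|x_*|+O(1)$. The bounds on $\int N\,dx$ give (\ref{n5}).

On $[x_*,x_1]$ we have $\sigma=O(\varepsilon^2)$, so (\ref{n4}) follows there from (\ref{affine}). On $[x_1,0]$ we have $d\sigma=R\,dN/K$. Then (\ref{pin}) gives $\sigma=2\,\mathrm{artanh}(N/\Lambda)+O(\delta)$, which completes (\ref{n4}).
\end{proof}

We apply this to the ends of Lemma~\ref{ends}, placing $x=0$ at $R=R_1$ and taking $\chi(0)\in(0,\pi/2)$. On the Schwarzschild background, $N$ decays exponentially as $x\to-\infty$. By (\ref{basic}), $U^2+V^2$ then converges, locally uniformly in $(M,\Lambda)$, to a positive continuous function $W_k(M,\Lambda)$.

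Choose $\alpha=\varepsilon a/W_k$ with $a\asymp1$, and let $q^2\asymp\varepsilon$. Lemma~\ref{ends} gives (\ref{data}). At each fixed $x$, the ratio $w/\varepsilon$ converges to $a(U^2+V^2)/W_k$, evaluated on the Schwarzschild background. Letting first $\varepsilon\to0$ and then $x\to-\infty$ in (\ref{n5}), we obtain
\begin{equation}\label{amp}
w_*/\varepsilon\longrightarrow a\qquad\text{uniformly in the parameters.}
\end{equation}
We call the resulting solution on $[x_*,\infty)$ a \emph{half}. Because $x_*$ is a simple zero, the starred values are continuous in the parameters at fixed $\varepsilon$.

\medskip
\textbf{The matching conditions.}

Let $n$ be a large integer, and put $\varepsilon=1/n$ and $\delta_n=(\ln n)/n$. Take two halves with $k=\pm1$, parameters $(M_\pm,\Lambda_\pm,a_\pm)$, and the common charge $q^2=2\omega\varepsilon a_+Y$, where $Y>0$ is a further parameter. Define
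\begin{equation}\label{Hn}
H^{(n)}=\left(y_*^+-y_*^-,\ \ n\,(c_*^++c_*^-),\ \ \frac1n\ln\frac{N_*^+}{N_*^-},\ \ -\frac{\chi_*^++\chi_*^-}{n}-\pi\right).
\end{equation}

Suppose $H^{(n)}=0$. Reflect the second half by (\ref{mirror}), and multiply its spinor by $(-1)^n$, so that its phase is $-\chi^--n\pi$. Then $N$, $y$, $c$, $K$ and $\chi$ agree at the junction. So does $\chi_x$, which is positive there. Since $P=w\chi_x$ and $q^2$ is common, (\ref{constraint}) shows that $w$ agrees too. By uniqueness for (\ref{dirac})--(\ref{einstein}), the two halves form one smooth wormhole. Its lapse has a single critical point.

The nodes can be counted exactly. On the two outer intervals where $\mu N\ge\omega$, Eq.~(\ref{uv}) shows that $uv\ne0$. At any zero of $u$ or $v$ elsewhere, (\ref{phase}) gives $\chi_x=\omega\pm\mu N>0$. The phase runs from $(-n\pi-\pi/2,-n\pi)$ at the left end to $(0,\pi/2)$ at the right end, and crosses each intermediate multiple of $\pi/2$ once. Hence $G$ has $n$ nodes and $F$ has $n+1$.

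To solve $H^{(n)}=0$, put
\[
K_\pm=\Lambda_\pm M_\pm,\qquad b_\pm=4M_\pm^2,\qquad Y_+=Y,\qquad Y_-=a_+Y/a_-,\qquad s=\ln(M_+/M_-).
\]
By Lemma~\ref{neck} and (\ref{amp}), $H^{(n)}$ converges uniformly on compact sets to the smooth map $H$ with components
\begin{equation}\label{H}
\begin{aligned}
H_1&=Y_+-Y_-, & H_2&=\omega\sum_\pm\frac{a_\pm(b_\pm-Y_\pm)}{K_\pm},\\
H_3&=\frac{K_-^2I(Y_-,b_-)}{2\omega a_-}-\frac{K_+^2I(Y_+,b_+)}{2\omega a_+},\qquad & H_4&=\sum_\pm\frac{K_\pm}{2a_\pm}-\pi .
\end{aligned}
\end{equation}
We solve these equations one after another.

(i) The equation $H_1=0$ gives $a_-=a_+=:a$, with $\partial H_1/\partial a_-\neq0$.

(ii) Next, $H_2=0$ gives $Y=(K_-b_++K_+b_-)/(K_++K_-)$, with $\partial H_2/\partial Y\ne0$. This says that $Y=\hat y(0)$, where $\hat y(K)$ is the affine function with $\hat y(\pm K_\pm)=b_\pm$.

(iii) The two terms of $H_3$ now combine into one integral. Substituting $K=\tau K_+-(1-\tau)K_-$ gives
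\[
H_3=-\frac1{2\omega a}\int_{-K_-}^{K_+}\frac{K\,dK}{\hat y(K)}
=\frac{K_++K_-}{2\omega a}\Big[K_-I(b_+,b_-)-K_+I(b_-,b_+)\Big].
\]
For $s\ne0$ we have $I(b_-,b_+)=(e^{2s}-1-2s)/[b_-(e^{2s}-1)^2]$. Thus $H_3$ is a positive multiple of $\Lambda_--\Gamma(s)$, where
\begin{equation}\label{Gamma}
\Gamma(s)=\frac{M_+I(b_-,b_+)}{M_-I(b_+,b_-)}=\frac{e^s\sinh s-s}{se^s-\sinh s}=1+\frac{(1+e^s)(\sinh s-s)}{se^s-\sinh s}.
\end{equation}
The function $\Gamma$ is smooth, with $\Gamma(0)=1$ and $\Gamma'(0)=1/3$. The last denominator is positive for $s\ne0$, so $\Gamma(s)-1$ has the sign of $s$.

(iv) Finally, $H_4=0$ gives $a=(K_++K_-)/(2\pi)$, with $\partial H_4/\partial a\ne0$.

For $s\neq0$, $K$ is proportional to $\hat y-Y$, so $H_3=0$ also gives $Y=(b_+-b_-)/\ln(b_+/b_-)$. A zero of $H$ therefore has $\Lambda_-=\Gamma(s)$, $a_\pm=\mathcal M/(2\pi)$ and $Y=Y_0$, where we define
\begin{equation}\label{constants}
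\mathcal M=M_++\Gamma(s)M_-,\qquad Y_0=4M_+M_-\frac{\sinh s}{s},\qquad \gamma=\frac{M_+^2\,I(Y_0,4M_+^2)}{\mathcal M}.
\end{equation}
For equal masses $M$, these constants are $2M$, $4M^2$ and $1/(16M)$.

It remains to pass from $H$ to $H^{(n)}$. Suppose that there are as many unknowns $p$ as equations, that $H(p_0)=0$, and that $J=DH(p_0)$ is invertible. On a small closed ball about $p_0$,
\begin{equation}\label{ball}
\left|p-p_0-J^{-1}H(p)\right|\le\tfrac12|p-p_0|,\qquad\text{and hence}\qquad |p-p_0|\le2\left|J^{-1}H(p)\right| .
\end{equation}
For large $n$, the continuous map $p\mapsto p-J^{-1}H^{(n)}(p)$ sends this ball into itself. Brouwer's theorem gives a zero $p_n$ of $H^{(n)}$, and (\ref{ball}) shows that $p_n\to p_0$.

Let $\hat p_n$ be obtained from $p_n$ by replacing $a_\pm$ with $nw_*$ and $Y$ with $y_*$. Then $\hat p_n\to p_0$, and Lemma~\ref{neck} gives $H(\hat p_n)=O(\delta_n)$. By (\ref{ball}), $\hat p_n-p_0=O(\delta_n)$. We insert this in (\ref{n1})--(\ref{n3}), noting that the regions $R\ge R_1$ contribute $O(1/n)$ to $Q$. The result is
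\begin{equation}\label{laws}
\begin{gathered}
R_*^2=Y_0+O(\delta_n),\qquad Q=\frac{\mathcal M}{2\omega}+O(\delta_n),\qquad \ln N_*=-\frac{\pi\gamma}{\omega}\,n+O(\ln n),\\
w_*=\frac{\mathcal M}{2\pi n}\big(1+O(\delta_n)\big),\qquad q^2=\frac{\omega\mathcal MY_0}{\pi n}\big(1+O(\delta_n)\big),
\end{gathered}
\end{equation}
with the constants (\ref{constants}) evaluated at $p_0$.

\medskip
\textbf{Case 1: Equal clock rates and a prescribed throat parameter.}

This is the boundary value problem of \cite{Hao,DFS}.

\begin{theorem}\label{th1}
Let $r_0>0$ and $0<\omega<\mu$. For every sufficiently large $n$ there is a wormhole with throat parameter $r_0$, with $A\to0$ and $B\to1$ at both ends, in which $G$ has exactly $n$ nodes and $F$ has exactly $n+1$. Uniformly for $r\in\mathbb R$,
\begin{equation}\label{ERlimit}
e^A=\frac{\sqrt h-r_0}{\sqrt h+r_0}+O(\delta_n),\qquad Be^{-A}=\Big(1+\frac{r_0}{\sqrt h}\Big)^2+O(\delta_n).
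\end{equation}
Moreover,
\begin{equation}\label{case1}
\begin{gathered}
M_\pm=r_0+O(\delta_n),\qquad Q=\frac{r_0}{\omega}+O(\delta_n),\qquad q^2=\frac{8\omega r_0^3}{\pi n}\big(1+O(\delta_n)\big),\\
\min A=-\frac{\pi n}{8\omega r_0}+O(\ln n).
\end{gathered}
\end{equation}
\end{theorem}

The limit (\ref{ERlimit}) has $R=r_0+\sqrt h$ and $e^A=1-2r_0/R$. It is exactly the Einstein-Rosen bridge of mass $r_0$, with its horizon at $r=0$.

\begin{proof}
Set $\Lambda_\pm=1$. On $R\ge R_1$ each half satisfies $d\sigma=dR/(R\sqrt f)$, with $m=M_\pm+O(1/n)$. Together with (\ref{n4}) at $x=0$, this gives
\begin{equation}\label{sigma}
\sigma=\mathrm{arcosh}(R/M_\pm-1)+O(\delta_n)\qquad\text{uniformly for }R\ge R_1 .
\end{equation}
The integral $\int^\infty(f^{-1/2}-1)\,dR/R$ converges uniformly in the parameters. Hence $\varrho_\pm=\lim_{R\to\infty}2Re^{-\sigma}$ exists and is continuous in them, and (\ref{sigma}) gives $\varrho_\pm=M_\pm+O(\delta_n)$.

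We add to (\ref{Hn}) the fifth component $\varrho_+\varrho_--r_0^2$, which equals $M_+M_--r_0^2+O(\delta_n)$. As unknowns we take $(a_-,Y,s,a_+,M_+M_-)$. By (i)--(iv), the limiting system has a zero with $M_\pm=r_0$. In this order of elimination every pivot is nonzero, the third because $\Gamma'(0)=1/3$. The Jacobian is therefore invertible. The preceding argument gives the wormholes and, through (\ref{laws}), the estimates (\ref{case1}).

Now regard $\sigma$ as a signed coordinate on the whole wormhole, so that the spatial metric is $R^2(d\sigma^2+d\Omega^2)$. Put
\[
r=r_0\sinh(\sigma-\sigma_0),\qquad \sigma_0=\ln(r_0/\varrho_+)=O(\delta_n).
\]
This brings the metric to the first form in (\ref{metric}), with $e^A=N^2$ and $Be^{-A}=R^2/h$. The condition $\varrho_+\varrho_-=r_0^2$ gives $B\to1$ at both ends. Since $y_*=4r_0^2+O(\delta_n)$, Eqs.~(\ref{n4}) and (\ref{sigma}) and Lemma~\ref{ends} give
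\[
N=|\tanh(\sigma/2)|+O(\delta_n),\qquad R=r_0(1+\cosh\sigma)\big(1+O(\delta_n)\big)
\]
on the whole line. This is (\ref{ERlimit}).
\end{proof}

\medskip
\textbf{Case 2: Two prescribed masses.}

If the clock rates are left free, the two masses can be chosen independently. We normalize time at the heavier end.

\begin{theorem}\label{th2}
Let $M_+\ge M_->0$ and $0<\omega<\mu$. For every sufficiently large $n$ there is a wormhole with ADM masses exactly $M_\pm$, in which $G$ has $n$ nodes and $F$ has $n+1$. It satisfies (\ref{laws}) and
\begin{equation}\label{clock}
\Lambda_-=\Gamma\big(\ln(M_+/M_-)\big)+O(\delta_n).
\end{equation}
Followed inward from either infinity, the metric converges smoothly to the Schwarzschild exterior of mass $M_\pm$ on every compact subset of $R>2M_\pm$. The spinors and $\nabla\phi$ tend to zero there.
\end{theorem}

\begin{proof}
Take $(a_-,Y,\Lambda_-,a_+)$ as unknowns. By (i)--(iv), $H$ has a zero with $\Lambda_-=\Gamma(s)$, and all pivots are nonzero. Since $\Gamma(s)\ge1$, the condition $\mu\Lambda_->\omega$ of Lemma~\ref{ends} holds near this zero. The matching argument gives the wormholes, (\ref{laws}) and (\ref{clock}). Convergence in the exteriors follows from Lemma~\ref{ends} and continuous dependence on initial data.
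\end{proof}

The two limiting horizons are joined by the region $N\le n^{-3}$. By Step 2 of Lemma~\ref{neck}, this region has proper length $O(n^{-2})$ and carries all but $O(\delta_n)$ of the Noether charge. The area $4\pi Y_0$ at the minimum of the lapse is the logarithmic mean of the two horizon areas.

\medskip
\textbf{Case 3: General sequences of solutions.}

The laws just derived are not special to our construction.

\begin{theorem}\label{th3}
Fix $\omega,\mu>0$, and consider a sequence of solutions with $k=1$ on intervals $[x_j^-,x_j^+]$. Assume the following.

(a) At $x_j^\pm$ we have $w\to0$, and $(N,R,\pm c,\pm K)$ converges to the values (\ref{schw}) on a sphere $R>2M_\pm$, with parameters $M_\pm>0$, $\Lambda_+=1$ and $\Lambda_->0$.

(b) On $[x_j^-,x_j^+]$, the lapse has only one critical point, and $R$ stays in a fixed compact subinterval of $(0,\infty)$.

Then $\Lambda_-=\Gamma(s)$, and the number $n_j$ of nodes of $G$ in the interval tends to infinity. Moreover,
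\[
R_*^2\to Y_0,\qquad \int_{x_j^-}^{x_j^+}w\,dx\to\frac{\mathcal M}{2\omega},\qquad n_jq^2\to\frac{\omega\mathcal MY_0}{\pi},\qquad \frac{\ln N_*}{n_j}\to-\frac{\pi\gamma}{\omega}.
\]
In particular, equal clock rates force equal limiting masses.
\end{theorem}

\begin{proof}
Since $K$ changes sign, the spinor is nontrivial, so $w>0$. By continuous dependence, we may move both endpoints inward by a fixed amount and assume $\mu N<\omega$ there. This preserves (a) and changes $n_j$ by $O(1)$. By (b), $\mu N<\omega$ on the whole interval, so $\omega w\le K_x\le3\omega w$.

Put $\varepsilon=w(x_j^+)$, and split $[x_*,x_j^+]$ at the point where $K=K(x_j^+)/2$. On the outer part, $(\ln N)_x$ is bounded below by a positive constant. Hence $\int N\,dx=O(1)$ and $w\asymp\varepsilon$ there, and this part has length $\asymp1/\varepsilon$.

On the inner part, $N$ is consequently exponentially small in $1/\varepsilon$. As $|dw/dK|\le CN$, we still have $w\asymp\varepsilon$, so this part also has length $\asymp1/\varepsilon$. By (\ref{basic}), $c$ varies along it by an exponentially small amount. Since $y_x=2c$ and $y$ is bounded, $c_*=O(\varepsilon)$. The constraint at $x_*$ now gives
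\[
q^2=2\omega y_*w_*+O(\varepsilon^2)\asymp\varepsilon .
\]
The same argument on the reflected left part gives $w(x_j^-)\asymp w_*\asymp\varepsilon$.

At each endpoint, define parameters $(M,\Lambda)$ by $\pm K=\Lambda M$ and $\pm c=\Lambda(R-2M)$. They converge to $(M_\pm,\Lambda_\pm)$, and Lemma~\ref{neck} applies to both parts. Equate the resulting expressions for $c_*/w_*$ and for $w_*\ln N_*$, taking account of (\ref{mirror}). It follows that every limit point $Y$ of $y_*$ solves $H_2=H_3=0$ with $a_+=a_-$. By (ii) and (iii), $\Lambda_-=\Gamma(s)$ and $y_*\to Y_0$.

At zeros of $u$ the phase is increasing, so $\pi n_j$ is the total change of $\chi$ up to $O(1)$. By (\ref{n2}), $n_jw_*\to\mathcal M/(2\pi)$. Hence $n_j\to\infty$, and the other limits follow from (\ref{n1})--(\ref{n3}).
\end{proof}

At a fixed node number there is also an explicit bound, which needs no convergence assumption.

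\begin{theorem}\label{th4}
Let a wormhole have $n$ nodes of $G$, and put $R_{\min}=\min R$ and $K_{\max}=\sup|K|$. Then
\begin{equation}\label{lower}
N\ge\frac{\omega}{2(\mu+1/R_{\min})}\,\exp\left(-\frac{\pi(n+1)K_{\max}}{\omega R_{\min}^2}\right)\quad\text{everywhere.}
\end{equation}
\end{theorem}

\begin{proof}
Call the prefactor $N_0$. On a component of $\{N<N_0\}$, Eq.~(\ref{phase}) gives $\chi_x\ge\omega/2$. The phase can increase there by at most $(n+1)\pi$, so the component has length at most $2\pi(n+1)/\omega$. Each of its points lies within half this distance of a point where $N=N_0$. Now integrate $|(\ln N)_x|\le K_{\max}/R_{\min}^2$.
\end{proof}

If $\mu\sup N\le2\omega$, then $K$ is monotone and $K_{\max}=\max(|M_+|,\Lambda_-|M_-|)$. In general, $K_{\max}\le|M_+|+(2\omega+\mu\sup N)Q$.

Thus, along a branch of fixed node number such as those of \cite{Hao,DFS}, $g_{tt}$ can tend to zero only if the frequency or the minimal areal radius becomes arbitrarily small, or $K_{\max}$ is unbounded. For the solutions of Theorem~\ref{th1}, the exponent in (\ref{lower}) is $\pi n/(4\omega r_0)$ to leading order, while the actual one is $\pi n/(16\omega r_0)$. The linear dependence on $n$ is therefore optimal.

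\medskip
\textbf{The Kretschmann scalar in the neck.}

In terms of the proper distance $dl=N\,dx$, the Kretschmann scalar is
\[
\mathcal K=4\Big(\frac{N_{ll}}{N}\Big)^2+8\Big(\frac{N_lR_l}{NR}\Big)^2+8\Big(\frac{R_{ll}}{R}\Big)^2+4\Big(\frac{1-R_l^2}{R^2}\Big)^2 .
\]
At $x_*$, where $K=0$, the four brackets are
\[
\frac{K_x}{yN^2},\qquad 0,\qquad \frac{c_x}{yN^2}-\frac{c^2}{y^2N^2},\qquad \frac1y-\frac{c^2}{y^2N^2}.
\]
For the solutions of Theorems~\ref{th1} and \ref{th2}, we have $c_*=O(1/n)$ and $N_*\le n^{-3}$. The last two brackets are then $O(n^{-2}N_*^{-2})$, while the first is of order $n^{-1}N_*^{-2}$. By (\ref{laws}),
\begin{equation}
\mathcal K_*=\left(\frac{2\omega\mathcal M}{\pi nY_0}\right)^2\frac{1+O(\delta_n)}{N_*^4},\qquad
\ln\mathcal K_*=\frac{4\pi\gamma}{\omega}\,n+O(\ln n).
\end{equation}
In Case 1 this reads $\ln\mathcal K_*=\pi n/(4\omega r_0)+O(\ln n)$. The curvature is finite for each $n$ and diverges in the limit, in agreement with the general results of \cite{LZ,SZ}.

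By (\ref{n3}) and (\ref{laws}), light crosses between fixed spheres in the two exteriors in the Killing time
\begin{equation}
\Delta t=\frac{\pi n}{\omega}+O(\ln n).
\end{equation}
Every member of the sequence can therefore be crossed, and traversability is lost only in the limit. In Case 1, $\Delta t\sim16r_0\ln(1/N_*)$. This is twice the crossing time of a Damour-Solodukhin wormhole with the same mass and minimal lapse.

\section{CONCLUSION}\label{sec5}

We have proved that the Einstein-Dirac-phantom model has traversable wormholes for every throat parameter, every frequency $0<\omega<\mu$ and every sufficiently large node number. These wormholes converge to the Einstein-Rosen bridge. The approximate black holes reported in \cite{Hao} thus have an exact counterpart in the same model and with the same boundary conditions, at any throat size. In the limit, the phantom charge disappears and a finite Noether charge remains concentrated at the horizon. Any two Schwarzschild masses can be joined in this way, and the clock rates then obey the relation (\ref{clock}), which is independent of $\omega$ and $\mu$.

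The solutions constructed here are highly excited. They are not the low-node branches computed in \cite{Hao,DFS}. Theorems~\ref{th3} and \ref{th4} restrict how those branches can end, but do not determine their endpoints. We have not estimated the smallest admissible $n$ or proved uniqueness at given $n$. We also make no claim of stability, and Ellis wormholes are known to be unstable \cite{GGS}.

Two extensions seem natural. The neck analysis uses little more than the null-dust behavior of a blueshifted standing wave, which suggests that the same function $\Gamma$ governs the scalar and Proca models of \cite{DFHKK,Su}. It would also be interesting to add a Maxwell field and follow the construction towards an extremal horizon, where the estimates of Lemma~\ref{neck} no longer apply.

\end{document}
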